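\documentclass[aps,twocolumn]{revtex4}
\usepackage{amssymb}
\usepackage{amsmath}
\begin{document}
\newcommand{\cd}{\,{\rm cd}}
\newcommand{\sech}{\,{\rm sech}}
\newcommand{\LL}{{\cal L}}
\newcommand{\DD}{{\cal D}}
\newcommand{\EE}{{\cal E}}
\title{Exact stability threshold and tunneling capacity\\
of a nonlinear potential well}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract} For the nonlinear Schr\"odinger equation in a square well,
defocusing inside and focusing outside with equal strength, the fundamental
state is proved to be orbitally stable, at every width, until its intensity at
the walls reaches half the well height. The well is then shown to have an exact
{\em capacity}: no finite-energy solution can keep in it, on long-time average,
a population larger than that of one particular stationary state. Above
capacity, tunneling is unavoidable whatever the input. In a wide well of height
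$V$ the threshold intensity is $V/\sqrt2$. The proofs cover any strength of the
inner nonlinearity, including a linear core.
\end{abstract}

\maketitle

\paragraph*{Introduction.}

This work concerns a wave function $\psi(x,t)$ in a square well of height $V>0$
and width $2L$, governed by the nonlinear Schr\"odinger equation (NLS)
\begin{align}
&|x|> L\ :\ &&i\psi_t+\psi_{xx}+|\psi|^2\psi=V\psi, \notag\\
&|x|< L\ :\ &&i\psi_t+\psi_{xx}-\eta|\psi|^2\psi=0,\label{model}
\end{align}
with $\eta\ge0$. For $\eta=1$, Leon \cite{leon} continued the linear levels into
nonlinear states and found that the fundamental one becomes flat at the
intensity $2V/3$. He inferred from simulations that it is stable up to this
value, and that beyond it the well emits solitons. Both proofs were left open.

Let $s$ denote the intensity of an even state at the walls, and let
$m(t)=\int_{-L}^L|\psi|^2dx$ be the {\em population} of the well. We prove the
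following properties.

i) For all $V$, $L$ and $\eta$, the fundamental state is orbitally stable for
$s<s_c=V/(1+\eta)$ and linearly unstable for $s>s_c$.

ii) Along the fundamental branch the population $M(s)$ reaches a first maximum
$M_*$, and {\em every} finite-energy solution obeys
\begin{equation}\label{capacity}
\frac1T\int_0^Tm(t)\,dt\le M_*+\frac CT\qquad(T>0),
\end{equation}
where $C$ depends on the solution only through its norm and energy. The
{\em capacity} $M_*$ is independent of the input and, being attained, is optimal.

iii) For $\eta=1$ and $L\sqrt V\ge3\sqrt3/2$,
\begin{equation}\label{window}
\frac V{\sqrt2}-\frac{0.21\sqrt V}{L}<\frac{M(s_c)}{2L}<\frac{M_*}{2L}
<\frac V{\sqrt2}.
\end{equation}
A wide well can thus hold stably any mean intensity below $V/\sqrt2$, and must
leak above it. For a flat input moderately above capacity, the outer field
acquires a negative energy of order $L$ and cannot disperse.

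The closest earlier work is that of Marangell, Jones and Susanto \cite{mjs}. For
$\eta=1$ they proved that even positive states with $s>V/2$ are linearly
unstable, and they extended their criterion to excited states. The unstable half
of i) is therefore theirs. Their conclusion of stability rests on a numerically
computed branch at $V=1$, $L=2$. For a linear core the states and their
stability are classical \cite{akhmediev,jm,gss}, and soliton emission is known
from simulations \cite{wright}. The new results here are the stable half of i)
for $\eta>0$, together with ii) and iii).

The proof of ii) uses a momentum identity of Morawetz type \cite{morawetz}. Tao
\cite{tao} used such identities to obtain an attractor independent of the size
of the data, for the radial defocusing NLS with a potential in high dimension.
Bounding a time average by optimizing an auxiliary functional is also an
established idea \cite{tobasco}. For \eqref{model} the optimal functional can be
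found exactly, although the outer medium is focusing.

From now on $V=1$, the general case being
$\sqrt V\psi(\sqrt Vx,Vt)$ with $L$ replaced by $L\sqrt V$. We write
$\beta=1+\eta$, and $(W,\sigma)=(0,\eta)$ inside the well, $(1,-1)$ outside. The
Cauchy problem is globally well posed in $H^1(\mathbb R)$, preserves $H^2$
regularity \cite{cazenave}, and conserves
\begin{equation*}
N=\int|\psi|^2,\quad
H=\int\Big(|\psi_x|^2+W|\psi|^2+\frac\sigma2|\psi|^4\Big).
\end{equation*}
The inequality $\sup|\psi|^2\le\|\psi\|\,\|\psi_x\|$, in $L^2$ norms, then gives
at all times
\begin{equation}\label{B}
\|\psi\|\,\|\psi_x\|\le B=\frac{N^2}4+\Big(\frac{N^4}{16}+NH\Big)^{1/2}.
\end{equation}

\paragraph*{Nonlinear states.}

Let $\psi=e^{-i\omega t}\phi(x)$ with $\phi$ even, positive and decaying. Outside
the well $\phi'^2=\kappa^2\phi^2-\phi^4/2$ with $\kappa^2=1-\omega$, so that
\begin{equation}\label{tails}
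|x|\ge L,\quad\phi=\sqrt2\,\kappa\sech[\kappa(|x|-L+d)].
\end{equation}
Inside, $\phi'^2+\omega\phi^2-\eta\phi^4/2$ is a constant $E$. As noted in
\cite{mjs}, matching at the wall determines it without reference to $\omega$:
\begin{equation}\label{E}
E(s)=s-\tfrac12\beta s^2.
\end{equation}
The frequency disappears altogether in the variables $v=\phi^2$ and $z=\ln v$,
for which the inner equation reads
\begin{equation}\label{dirichlet}
z''=\eta e^z-2E(s)e^{-z},\qquad z(\pm L)=\ln s.
\end{equation}

Conversely, an even solution of \eqref{dirichlet} has the first integral
\begin{equation}\label{omega}
\omega=\frac Ev+\frac{\eta v}2-\frac{z'^2}4,
\end{equation}
and $\phi=e^{z/2}$ solves $\phi''=(\eta v-\omega)\phi$. With $q=-z'(L)/2$,
evaluating \eqref{omega} at the wall gives
\begin{equation}\label{kappa}
\kappa^2=1-\omega=q^2+s/2.
\end{equation}
The tails \eqref{tails} with $\kappa\tanh\kappa d=q$ therefore always match. The
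resulting state has population and norm
\begin{equation}\label{norm}
M=\int_{-L}^Lv\,dx,\qquad N=M+4(\kappa-q).
\end{equation}

For $0<s\le2/\beta$ we have $E\ge0$, and \eqref{dirichlet} is the Euler equation
of the strictly convex, coercive functional
$\int(z'^2/2+\eta e^z+2Ee^{-z})$. It has exactly one solution, which is even. The
linearized operator
\begin{equation}
\DD=-\partial_x^2+\eta v+2E/v,
\end{equation}
with Dirichlet conditions at $\pm L$, is positive, so the solution is smooth in
$s$. We continue it, by the implicit function theorem, to the largest interval
$0<s<\bar s$ on which $\DD>0$. Thus $\bar s>2/\beta$. This is the {\em fundamental
branch}. With a dot for $\partial_s$, the function $\zeta=\dot z$ satisfies
\begin{equation}\label{zeta}
\DD\zeta=2(1-\beta s)/v,\qquad\zeta(\pm L)=1/s.
\end{equation}

The equation for $z-\ln s$ is regular at $s=0$. There it gives
$v/s=\cos^2\nu x/\cos^2\nu L$ with $\nu=\cos\nu L$, the linear ground state. At
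$s_0=2/(1+2\eta)$ the solution is constant and $d=0$. For $\eta=1$ this is the
flat state of \cite{leon}.

For $s<s_0$ the function $z$ is strictly concave in the well. This is evident if
$\eta=0$. If $\eta>0$, put $c=(2E/\eta)^{1/2}>s$ and $\delta=\ln(c/v)$. Then
$\delta''=k^2\sinh\delta$ with $k^2=2\eta c$, and the maximum principle gives
\begin{equation}\label{delta}
0<\delta(x)\le\ln\Big(\frac cs\Big)\frac{\cosh kx}{\cosh kL},
\end{equation}
whence $z''=-\delta''<0$. Consequently, for $s<s_0$ and in particular for
$s\le s_c=1/\beta$, we have $q>0$, and $\phi'<0$ on $x>0$.

\paragraph*{Stable solutions.}

A state is orbitally stable if all solutions starting sufficiently close to it in
$H^1$ remain, for all times, as close as we wish to the circle
$\{e^{i\alpha}\phi\}$. For a perturbation $f+ig$, the quadratic part of
$H-\omega N$ is $\langle\LL_+f,f\rangle+\langle\LL_-g,g\rangle$, where
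\begin{equation*}
\LL_-=-\partial_x^2+W-\omega+\sigma\phi^2,\quad\LL_+=\LL_-+2\sigma\phi^2.
\end{equation*}
Since $\phi>0$, the operator $\LL_-$ is nonnegative with kernel spanned by
$\phi$. We show in three steps that $\LL_+$ is positive on the orthogonal
complement of $\phi$ when $s<s_c$.

First, the norm increases on $0<s\le s_c$. The maximum principle applied to
\eqref{zeta} gives $\zeta>0$ in the well, hence $\dot M=\int v\zeta>0$.
Differentiating the stationary equation gives
\begin{equation}\label{chi}
\LL_+\dot\phi=\dot\omega\phi,\qquad\dot\phi=\phi\zeta/2,
\end{equation}
where $v$, $z$ and $\zeta$ are now defined on the whole line. Inside the well
this reads $(v\zeta')'=2v(\eta v\zeta-\dot\omega)$, with $\zeta'(0)=0$. If
$\dot\omega<0$, it follows that $\dot q=-\zeta'(L)/2<0$. If $\dot\omega\ge0$, then
\eqref{kappa} gives $2q\dot q=-\dot\omega-1/2$, and again $\dot q<0$. Now
$\kappa-q=(q^2+s/2)^{1/2}-q$ increases with $s$ and decreases with $q$. By
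\eqref{norm},
\begin{equation}\label{slope}
\dot N=2\langle\phi,\dot\phi\rangle>0\qquad(0<s\le s_c).
\end{equation}

Second, $\phi''$ jumps by $\pm(1-\beta s)\sqrt s$ at $x=\pm L$, where
$\phi'=\mp q\sqrt s$. In terms of Dirac masses at the walls,
\begin{equation}\label{jump}
\LL_+\phi'=\gamma(\delta_L+\delta_{-L})\phi',\qquad\gamma=\frac{1-\beta s}q.
\end{equation}
On each half-line, with a Dirichlet condition at $0$, the function $\phi'$ is a
zero mode of $\LL_+-\gamma(\delta_L+\delta_{-L})$ of constant sign. It is therefore
the ground state. If $f\in H^1$ and $f(0)=0$, we deduce
$\langle\LL_+f,f\rangle\ge\gamma[f(L)^2+f(-L)^2]$, with equality only when $f$ is
a multiple of $\phi'$ on each half-line. For $s<s_c$ we have $\gamma>0$ and
$\phi'(\pm L)\ne0$, so
\begin{equation}\label{codim}
\langle\LL_+f,f\rangle>0\quad\text{if } f(0)=0,\ f\not\equiv0.
\end{equation}

Third, we distinguish the two signs of $\dot\omega$. Let $\dot\omega\le0$, and
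suppose that $\langle\LL_+f,f\rangle\le0$ for some nonzero $f\perp\phi$. By
\eqref{chi} and \eqref{slope}, $\langle\LL_+\dot\phi,\dot\phi\rangle\le0$ and
$\langle\LL_+\dot\phi,f\rangle=0$, while $f$ and $\dot\phi$ are independent. The
form is then nonpositive on a plane. This plane contains a nonzero function
vanishing at $0$, which contradicts \eqref{codim}.

Let instead $\dot\omega>0$. For $x>L$ we have $z'=-2p$ with
$p=(\kappa^2-v/2)^{1/2}>0$, hence
\begin{equation}\label{outer}
\zeta'=(\dot\omega+v\zeta/2)/p.
\end{equation}
Thus $\zeta$ stays positive outside the well, and $\dot\phi>0$ everywhere. If
$\LL_+$ has spectrum below $\kappa^2$, pairing \eqref{chi} with its positive
ground state shows that the lowest eigenvalue is positive. In this case $\LL_+>0$
without any constraint.

Both forms are therefore positive on $\phi^\perp$. They are coercive there in
$H^1$, because the essential spectra start at $\kappa^2>0$. For large $\Lambda$,
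the conserved functional $H-\omega N+\Lambda(N-\|\phi\|^2)^2$ then has a local
minimum at $\phi$ which is nondegenerate up to phase. This implies orbital
stability \cite{weinstein,gss}.

\paragraph*{Unstable solutions.}

The linearized equation has a real positive eigenvalue whenever $\LL_+$ has at
least two more negative eigenvalues than $\LL_-$ \cite{jones}. As the ground state
of $\LL_+$ is even, it suffices to find an odd $f$ with
$\langle\LL_+f,f\rangle<0$.

Let $s>s_c$. If $q>0$, then $\gamma<0$, and $f=\phi'$ works by \eqref{jump}. If
$q\le0$, the tails \eqref{tails} peak at $|x|=L-d\ge L$. Take $f=\phi'$ beyond the
peaks and $f=0$ between them. The form vanishes on this odd function, which has
corners and so is not an eigenfunction. The form must then take negative values
on odd functions. This recovers the criterion of \cite{mjs} for every $\eta$ and
completes the proof of i).

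The computations of \cite{mjs} placed the loss of stability at the turning point
of $\omega$. The two points are in fact distinct. At $s=s_c$ the zero mode $\phi'$
changes sign, so $\LL_+$ has a negative eigenvalue. If $\dot\omega\ge0$ there,
\eqref{outer} and \eqref{chi} would give $\LL_+\ge0$. Hence $\dot\omega(s_c)<0$,
and the frequency is already decreasing on the last part of the stable range.

\paragraph*{Example.}

Since $\zeta>0$, the amplitude $A=\phi(0)$ increases throughout the stable range,
up to a value $A_c$. For $\eta=1$ the profile in the well is
$A\cd(\mu Ax/\sqrt2,1/\mu)$ with $\mu>1$ \cite{leon}, and $E=\mu^2A^4/2$. Setting
$s=1/2$ and $E=1/4$ gives
\begin{equation}
A_c^2=\frac1{\mu\sqrt2},\qquad
\cd^2\Big(\frac{L\sqrt\mu}{2^{3/4}},\frac1\mu\Big)=\frac\mu{\sqrt2},
\end{equation}
where $\mu$ is the unique root with a nodeless profile. From \eqref{delta},
\begin{equation}
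2^{-[1+\sech(2^{1/4}L)]/2}\le A_c^2<2^{-1/2}.
\end{equation}
Also $A_c^2\to1/2$ as $L\to0$, because $z''$ stays bounded. The threshold
amplitude thus depends on the width, and $A_c^2$ can lie on either side of $2/3$.
For the well $L=4$ used in \cite{leon}, $0.702<A_c^2<0.708$.

\paragraph*{Momentum balance.}

We now turn to an arbitrary solution, and write $u=|\psi|^2$ and
$u_\pm=u(\pm L,t)$. Let $\theta\ge0$ be even and smooth on $[-L,L]$, with
$\theta(\pm L)=0$, and extend it by zero. Define
\begin{equation*}
\Theta=\int\theta,\quad a(x)=\int_0^x\theta,\quad
J=2\,{\rm Im}\int a\,\bar\psi\psi_x.
\end{equation*}
Outside the well $a=\pm\Theta/2$, and \eqref{B} gives $|J|\le\Theta B$.

For an $H^2$ solution, with $U=W+\sigma u$,
\begin{equation*}
\frac{dJ}{dt}=-2\,{\rm Re}\int(\bar\psi_{xx}-U\bar\psi)(2a\psi_x+\theta\psi).
\end{equation*}
The term in $\bar\psi_{xx}$ gives $\int(4\theta|\psi_x|^2+\theta'u_x)$. The term
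in $U$ gives $\int[2W(au)_x+\sigma(au^2)_x+\sigma\theta u^2]$, whose first two
parts reduce to values at the walls. Hence
\begin{align}
\frac{dJ}{dt}={}&\int_{-L}^L\big[\theta(4|\psi_x|^2+\eta u^2)+\theta'u_x\big]dx
\notag\\
&-\Theta\,[E(u_+)+E(u_-)].\label{virial}
\end{align}
After integration in time, this extends to $H^1$ solutions by continuous
dependence on the data. The focusing medium enters only through the function
\eqref{E}, which never exceeds $1/(2\beta)$. Physically, a wall can push the field
inward only with a bounded force.

We choose $\theta$ by comparison with a state $v=e^z$ of the fundamental branch.
Insert into \eqref{virial} the identities
\begin{align*}
4|\psi_x|^2&=|2\psi_x-z'\psi|^2+2z'u_x-z'^2u,\\
u^2&=(u-v)^2+2vu-v^2,\\
E(u_\pm)&=E(s)+(1-\beta s)(u_\pm-s)-\tfrac\beta2(u_\pm-s)^2,
\end{align*}
and integrate the terms in $u_x$ by parts. This produces the boundary term
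$\theta'(L)(u_++u_-)$. Apart from the squares, the coefficient of $u$ under the
integral is, by \eqref{dirichlet},
\begin{equation*}
-(\theta'+2\theta z')'-\theta z'^2+2\eta v\theta=\frac{\DD(v\theta)}v.
\end{equation*}
We make it equal to $1$ by taking
\begin{equation}\label{weight}
\theta=y/v,\qquad\DD y=v,\quad y(\pm L)=0.
\end{equation}
Since $\DD>0$, its Green function is positive, and so $\theta>0$ in the well.
Green's formula applied to \eqref{zeta} and \eqref{weight} gives
\begin{equation}\label{Mdot}
\dot M=\int\zeta\,\DD y=2(1-\beta s)\Theta-2\theta'(L).
\end{equation}
The coefficient of $u_\pm-s$ is therefore $-\dot M/2$, and we arrive at the exact
identity
\begin{align}
\frac{dJ}{dt}={}&m(t)-M(s)\notag\\
&+\int_{-L}^L\theta\,\big[|2\psi_x-z'\psi|^2+\eta(u-v)^2\big]dx\notag\\
&+\frac12\sum_\pm\big[\beta\Theta(u_\pm-s)^2-\dot M(u_\pm-s)\big].
\label{master}
\end{align}
The additive constant is fixed by the fact that both sides vanish for
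$\psi=e^{-i\omega t}\phi$.

\paragraph*{Nonlinear tunneling.}

Drop the nonnegative integral in \eqref{master}, minimize over $u_\pm$ and average
in time. For every solution and every $s\in(0,\bar s)$,
\begin{equation}\label{bound}
\frac1T\int_0^Tm\,dt\le M(s)+\frac{\dot M(s)^2}{4\beta\Theta(s)}
+\frac{2\Theta(s)B}T.
\end{equation}
Applied instead to the stationary state of parameter $s_1$, for which $J=0$, the
identity \eqref{master} gives
\begin{equation}\label{concave}
M(s_1)\le M(s)+\dot M(s)(s_1-s)-\beta\Theta(s)(s_1-s)^2.
\end{equation}
So $M$ is strictly concave on $(0,\bar s)$, and we know that it increases up to
$s_c$. It remains to show that $\dot M$ vanishes before $\bar s$.

Suppose on the contrary that $\dot M>0$ on $(0,\bar s)$. For $s>2/\beta$ we have
$E<0$, so $z$ is convex and $v(0)\le v\le s$ in the well. Put $r=s/v(0)$ and
$b=\beta s/2-1>0$. Evaluating \eqref{omega} at $x=0$, we find
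$\phi''/\phi=\eta v-\omega\ge-E/v(0)=rb$. Therefore
\begin{equation*}
r\ge\cosh^2(L\sqrt{rb}).
\end{equation*}
As $\cosh^2\xi$ exceeds both $\xi^2$ and $\xi^4/4$, this implies $b\le L^{-2}$ and
$r\le4/(L^4b^2)$. Thus $\bar s$ is finite and $z$ remains bounded as
$s\to\bar s$. Along a sequence $s_n\to\bar s$, the solutions of \eqref{dirichlet}
converge in $C^2$ to a solution whose operator $\bar\DD$ is nonnegative.

Now \eqref{concave} with $s_1=s_c$ gives
$\beta\Theta(s)(s-s_c)^2\le M(s)\le2Ls$. The integrals $\int y_n\le s_n\Theta(s_n)$
are therefore bounded. If $\bar\DD$ had a zero mode $h$, it could be taken
positive, and we would have
\begin{equation*}
\int v_nh=\int y_n(\DD_n-\bar\DD)h\longrightarrow0,
\end{equation*}
which is impossible. Hence $\bar\DD>0$, and the implicit function theorem
continues the branch past $\bar s$. This contradicts the definition of $\bar s$.

There is thus a unique $s_*\in(s_c,\bar s)$ with $\dot M(s_*)=0$. At that point
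\eqref{bound} becomes \eqref{capacity}, with
\begin{equation}
M_*=M(s_*),\qquad C=2\Theta(s_*)B.
\end{equation}
The stationary state $s_*$ has $m(t)=M_*$, which completes the proof of ii).

In particular, however large the input, the population is at most
$M_*+\epsilon$ at some time $t\le C/\epsilon$. No symmetry or closeness to a
stationary state is required, so this applies equally to inputs built on the
excited levels.

\paragraph*{Wide wells.}

Let $\eta>0$, and write $\rho_*=M_*/2L$ for the threshold intensity. At the flat
state $s=s_0$ we have $\DD=-\partial_x^2+k_0^2$ with $k_0^2=4\eta/(1+2\eta)$, and
the weight is elementary:
\begin{equation*}
\theta=\frac1{k_0^2}\Big(1-\frac{\cosh k_0x}{\cosh k_0L}\Big).
\end{equation*}
With $\ell=k_0^{-1}\tanh k_0L$, formula \eqref{Mdot} gives
\begin{equation}\label{flat}
\Theta=\frac{2(L-\ell)}{k_0^2},\qquad\dot M(s_0)=\frac{(1+2\eta)\ell-L}\eta.
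\end{equation}

If $k_0L\ge1+2\eta$, then $\dot M(s_0)<0$, so $s_*<s_0$. By \eqref{delta} the
state $s_*$ has $v<c\le\rho_c$, where
\begin{equation}
\rho_c=[\eta(1+\eta)]^{-1/2}
\end{equation}
is the maximum of $c$, reached at $s_c$. At $s=s_c$ we use
$v\ge\rho_c(1-\delta)$ and integrate \eqref{delta}. Altogether,
\begin{equation}
\rho_c\Big(1-\frac{\ln(\beta/\eta)}{2L\sqrt{2\eta\rho_c}}\Big)
<\frac{M(s_c)}{2L}<\rho_*<\rho_c.
\end{equation}
For $\eta=1$ this gives \eqref{window}, since $2^{-7/4}\ln2<0.21$. By i), any
population below $M(s_c)$ is exceeded at all times by an open set of solutions.
The thresholds for stable trapping and for forced leakage therefore both tend to
$\rho_c$ as $L\to\infty$.

We can also use \eqref{flat} in \eqref{bound}, applied to the state $s_*$. For
$\eta=1$ and every width,
\begin{equation}
\frac23\le\rho_*\le\frac23+\frac{(L-3\ell)^2}{24L(L-\ell)}.
\end{equation}
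The value $2/3$ is the exact threshold $\rho_*$ only at the single width for
which $L=3\ell$. For $L=4$ we find $2/3<\rho_*<0.674$, in agreement with the
threshold that Leon observed in that well.

\paragraph*{Expelled field.}

The outer medium has the energy
\begin{equation*}
\EE(t)=\int_{|x|>L}\Big(|\psi_x|^2-\frac12|\psi|^4\Big)dx.
\end{equation*}
The conservation laws and the inequality $\int_{-L}^Lu^2\ge m^2/2L$ give
\begin{equation*}
\EE(t)\le H-N+F(m(t)),\qquad F(m)=m-\frac{\eta m^2}{4L}.
\end{equation*}
Equality holds at $t=0$ for a flat input, $\psi=\sqrt\rho$ in the well.

Assume $\eta\rho_*<1$. This holds for $\eta=0$, and for the wide wells above
because $\eta\rho_c<1$. The function $F$ is concave, and increasing up to a point
beyond $M_*$. Jensen's inequality and \eqref{capacity} then yield
\begin{align}
&\limsup_{T\to\infty}\frac1T\int_0^T\EE\,dt\le\EE(0)-\Delta,\notag\\
&\Delta=L(\rho-\rho_*)\,[2-\eta(\rho+\rho_*)].\label{energy}
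\end{align}
We have $\Delta>0$ when $\rho>\rho_*$ and $\eta(\rho+\rho_*)<2$. For $\eta=1$ and
$L\ge3\sqrt3/2$ this includes the whole range $0.71\le\rho\le1.29$.

If $\EE(0)\le0$, as is the case for tails \eqref{tails} with $d=0$, the long-time
averages of $\int_{|x|>L}|\psi|^4\ge-2\EE$ have lower limit at least $2\Delta$.
The outer field therefore does not disperse, which completes the proof of iii).
In the integrable focusing NLS, radiation carries positive energy and only
solitons can make the total negative \cite{zs}. It is in this sense that
\eqref{energy} expresses the generation of solitons.

\paragraph*{Perspectives and conclusion.}

The model \eqref{model} has two distinct thresholds, both now determined for all
values of the parameters. The fundamental state is stable until its wall
intensity reaches $V/(1+\eta)$. Further along the branch, its maximal population
is the most that the well can hold on average under any dynamics. For $\eta=1$
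and a wide well, both correspond to the mean intensity $V/\sqrt2$.

No capacity exists for a larger interval. Since $E(\epsilon)=E(2/\beta-\epsilon)$,
equation \eqref{dirichlet} with these two wall intensities also defines a state,
one of the asymmetric states of \cite{akhmediev,mjs}. As $\epsilon\to0$, the
maximum principle keeps $E/v+\eta v/2$ bounded while $z(L)-z(-L)\to\infty$. By
\eqref{omega}, $\kappa\to\infty$ and $z'>0$ throughout the well. The right tail
then contains the peak of a soliton of norm $4\kappa$, at a distance of order
$\kappa^{-1}\ln\kappa$ from the wall.

These states also show that escape to infinity cannot hold for every large input.
We have not proved that the solitons generated by a flat input travel away, as
they do in the simulations of \cite{leon}. The fate of exactly flat inputs below
capacity, the borderline state $s=s_c$ and the stability of the excited levels at
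low amplitude also remain open.

\begin{thebibliography}{99}
\bibitem{leon} J. Leon, {\em Nonlinear states and nonlinear tunneling in a
potential well}, arXiv:nlin/0402050 (2004).
\bibitem{mjs} R. Marangell, C.K.R.T. Jones and H. Susanto, Nonlinearity {\bf 23},
2059 (2010); arXiv:1002.3561.
\bibitem{akhmediev} N.N. Akhmediev, Sov. Phys. JETP {\bf 56}, 299 (1982).
\bibitem{jm} C.K.R.T. Jones and J.V. Moloney, Phys. Lett. A {\bf 117}, 175 (1986).
\bibitem{gss} M. Grillakis, J. Shatah and W. Strauss, J. Funct. Anal. {\bf 74},
160 (1987).
\bibitem{wright} E.M. Wright, D.R. Heatley and G.I. Stegeman, Phys. Rep.
{\bf 194}, 309 (1990).
\bibitem{morawetz} C.S. Morawetz, Proc. Roy. Soc. A {\bf 306}, 291 (1968);
J.E. Lin and W.A. Strauss, J. Funct. Anal. {\bf 30}, 245 (1978).
\bibitem{tao} T. Tao, Dyn. Partial Differ. Equ. {\bf 5}, 101 (2008);
arXiv:0805.1544.
\bibitem{tobasco} I. Tobasco, D. Goluskin and C.R. Doering, Phys. Lett. A
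{\bf 382}, 382 (2018).
\bibitem{cazenave} T. Cazenave, {\em Semilinear Schr\"odinger Equations}
(AMS, Providence, 2003), Chaps. 3--6.
\bibitem{weinstein} M.I. Weinstein, Comm. Pure Appl. Math. {\bf 39}, 51 (1986).
\bibitem{jones} C.K.R.T. Jones, Ergodic Theory Dynam. Systems {\bf 8}$^*$, 119
(1988); M. Grillakis, Comm. Pure Appl. Math. {\bf 41}, 747 (1988).
\bibitem{zs} V.E. Zakharov and A.B. Shabat, Sov. Phys. JETP {\bf 34}, 62 (1972);
L.D. Faddeev and L.A. Takhtajan, {\em Hamiltonian Methods in the Theory of
Solitons} (Springer, Berlin, 1987).
\end{thebibliography}

\end{document}
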